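\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\mathbf n}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{{\mathrm e}}

\begin{document}

\title{Long time limits for mean curvature flow of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Hypersurfaces $M_t\subset\RR^{n+1}$ form a {\it mean curvature flow} when
their position vector solves $\partial_tX=\Delta_{M_t}X$. For the graphs of
functions $u(\cdot,t)$, the equation is
\begin{equation}\label{e:mcf}
 u_t=v\,\dv(Du/v)\,,\qquad v=(1+|Du|^2)^{1/2}\,.
\end{equation}
A solution is {\it entire} if it is defined for all $x\in\RR^n$. Solutions on
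$[0,\infty)$ are taken to be continuous, and smooth for $t>0$. Ecker and
Huisken, \cite{EH2}, constructed entire solutions for all time with no
restriction on the growth of the initial value $u_0$.

In this paper, we determine the shape of these flows at large times, in every
dimension, assuming only that $u_0$ has bounded second differences:
\begin{equation}\label{e:K}
 |u_0(x+h)+u_0(x-h)-2u_0(x)|\le K\quad\text{for all $x\in\RR^n$ and $|h|\le1$}\,.
\end{equation}
This holds for bounded functions, uniformly continuous functions, functions
with bounded Hessian (such as quadratic forms of any signature), and sums of
these. By a {\it convex translator} we mean the graph of an entire solution
$U(x)+ct$ with $c\ne0$ and $c\,U$ convex.

\begin{Thm}\label{t:main}
Let $u$ be an entire solution on $[0,\infty)$ with $u_0$ satisfying
\eqref{e:K}. If $t_j\to\infty$ and $X_j\in M_{t_j}$, then a subsequence of the
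flows $M_{t_j+t}-X_j$ converges to a static hyperplane or to a convex
translator. The convergence is smooth, with multiplicity one, on compact
subsets of $\RR^{n+1}\times\RR$.
\end{Thm}

The initial graph need not be differentiable, mean convex, or symmetric, and
its area ratios may be unbounded. The proof also allows $u$ to vary with $j$.
Thus, after a time depending only on $n$, $K$, and $\epsilon$, the principal
curvatures at each point are either all above $-\epsilon$ or all below
$\epsilon$.

There is a corresponding Bernstein theorem for ancient solutions:

\begin{Thm}\label{t:bern}
Let $u$ be a smooth entire solution on $(-\infty,0]$. If $u(\cdot,t_j)$
satisfies \eqref{e:K} for a fixed $K$ and some $t_j\to-\infty$, then the graph
of $u$ is a static hyperplane or a convex translator.
\end{Thm}

When $u_0$ is Lipschitz, $|A|^2\le C/t$ by \cite{EH1}, so all limits are flat.
Translators appear once $u_0$ grows faster. The earlier results on convergence
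to translators that we know of start either near a given translator,
\cite{CSS}, \cite{P}, or from convex rotationally symmetric graphs,
\cite{IWZ}. Earlier Bernstein theorems for ancient graphs conclude flatness
from a condition on the slope; see \cite{CQ} and the references there.

If a flow is already known to translate vertically, then much more is
understood. Entire translators are convex for $n=2$ by Spruck and Xiao,
\cite{SX}, and for $n\le7$ by Chow and Zhu, \cite{CZ}. For $n\ge8$, there are
nonflat static entire graphs, \cite{BDG}, and nonconvex entire translators,
\cite{DPW}. In $\RR^3$, the convex translators are the rotationally symmetric
bowls by Wang, \cite{Wa}. In higher dimensions, they are covered by the
classification of Bamler and Lai, \cite{BL}. None of these results is used
below.

\vskip2mm
Both theorems come from a rigidity statement that does not refer to graphs.
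With $\nn$ the unit normal, define the {\it ball curvature} by
\begin{equation}\label{e:mu}
 \mu(X,t)=\sup_{Y\in M_t\setminus\{X\}}
 \frac{2\,|\langle Y-X,\nn(X,t)\rangle|}{|Y-X|^2}\,.
\end{equation}
The two open balls of radius $1/\mu$ tangent to $M_t$ at $X$ miss $M_t$.
A {\it Jacobi field} is a solution of $(\partial_t-\Delta)\phi=|A|^2\phi$. We
call a flow {\it proper} if it is a smooth family of embeddings of a manifold
without boundary, not necessarily connected, and $(p,t)\mapsto(X(p,t),t)$ is a
proper map.

\begin{Thm}\label{t:anc}
Let $M_t$, $t\le0$, be a proper flow with a positive Jacobi field
$\phi\ge\mu$. If $M_t$ is not a static union of parallel hyperplanes, then it
is connected, $\mu\le H$ for one of its two orientations, and the $M_t$ bound
convex sets whose union is $\RR^{n+1}$. If, moreover, $\phi$ is bounded, then
$H$ is a constant multiple of $\phi$.
\end{Thm}

When $\phi$ is a multiple of $H$, the hypothesis is the noncollapsing
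condition of Andrews, \cite{A}, and convexity is a theorem of Haslhofer and
Kleiner, \cite{HK}. We will reduce Theorem \ref{t:anc} to their result. The
difficulty is that we start with neither a sign for $H$ nor an area bound, so
there is no tangent flow at infinity to work with.

\vskip2mm
The constant in \eqref{e:K} cannot be replaced by a function tending to
infinity, however slowly. To see this, we use the {\it hairclip}
\begin{equation}
 \bar u(x,t)=\sinh^{-1}(\e^{-t}\cos x)\,,
\end{equation}
which solves \eqref{e:mcf} for $n=1$ and all $t$. Since $|\bar u|\le1+|t|$, it
also shows that Theorem \ref{t:bern} fails if $K$ may depend on $j$. Products
give examples in all dimensions.

\begin{Pro}\label{p:sharp}
Let $\omega:\RR\to(0,\infty)$ tend to infinity as $x\to\infty$. There are an
entire solution $u$ on $\RR\times[0,\infty)$ and points $x_j$ so that
$|u_0|\le\omega$ and $u(x_j+x,j+t)\to\bar u(x,t)$ locally uniformly.
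\end{Pro}

\begin{proof}
Set $\bar u_j(x,t)=\bar u(x,t-j)$, and let $u$ be any entire solution that
agrees with $\bar u_j$ on $[-2L,2L]$ at time zero. For large $L$, shrinking
circles give $|u|\le C_j$ on $[-L,L]\times[0,2j]$. On the graph of $u$, the
function $y=u-\bar u_j$ satisfies $|(\partial_t-\Delta)y|\le C_j|\nabla y|$.
Comparing $\pm y$ with $C_j'L^{-2}\e^{C_j't}(1+|X|^2)$, we find $L=L_j$ for
which $|u-\bar u_j|\le1/j$ on $[-j,j]\times[0,2j]$.

Now cut off each $\bar u_j(\cdot,0)$ outside $[-2L_j,2L_j]$. Translate it by an
$x_j$ so large that the supports are disjoint and the sum $u_0$ satisfies
$|u_0|\le\omega$. Let $u$ be the solution from \cite{EH2}.
\end{proof}

\vskip2mm
We write $\Box=\partial_t-\Delta$, where $\partial_t$ follows the normal
motion, and use $\nabla$ for derivatives along $M_t$ and $D$ for Euclidean
ones. Our signs are $A=-\nabla\nn$ and $H=\operatorname{tr}A$, so the velocity
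is $H\nn$. Recall from \cite{E} that
\begin{equation}
 \Box X=0\,,\quad \Box|X|^2=-2n\,,\quad \Box\nn=|A|^2\nn\,,\quad
 \Box A=|A|^2A\,,
\end{equation}
where $A$ is viewed as an endomorphism. In particular, $H$ and the components
of $\nn$ are Jacobi fields. Graphs carry the upward normal, whose last
component is $1/v$. The function $\mu$ is continuous and bounds the absolute
values of the principal curvatures.

\section{Noncollapsing estimate for graphs}

The link between the first two theorems and the third is the following
estimate. Like the gradient estimate of Colding and Minicozzi, \cite{CM}, it
involves no derivative of the initial value.

\begin{Pro}\label{p:graph}
There are $T_0$ and $C$, depending only on $n$ and $K$, so that every entire
solution on $[0,\infty)$ satisfying \eqref{e:K} has $\mu\,v\le C$ for
$t\ge T_0$.
\end{Pro}

Lemma \ref{l:mu} will show that a bound for $\mu\,v$ is preserved. To produce
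the bound, we use \cite{CM} where the affine function approximating $u_0$ has
bounded slope. Where it is steep, Lemma \ref{l:tilt} lets us turn the
direction in which $M_t$ is a graph, a little at a time, until this direction
is uniformly transverse.

We need some notation for functions of two points $X,Y\in M_t$. Given
orthonormal bases $e_i$ at $X$ and $e_i'$ at $Y$, let $D_i$ be the derivative
along the pair of geodesics with velocities $e_i$ and $e_i'$. Set
$\Box_2=\partial_t-\sum_iD_i^2$. This is $\Box$ on functions of one of the
points, so the chord $d=Y-X$ satisfies
\begin{equation}\label{e:d}
 \Box_2d=0\,,\qquad D_id=e_i'-e_i\,.
\end{equation}

The next lemma is a two-sided form of a computation of Brendle, \cite{B}.
Without the gradient term, it is due to Andrews, Langford, and McCoy,
\cite{A}, \cite{ALM}. The ball curvature was compared with a Jacobi field
other than $H$ in \cite{Li}, for star-shaped flows.

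\begin{Lem}\label{l:mu}
Let $M_t$ be a proper flow or a flow of entire graphs. Suppose that $\Phi$ is
smooth, $\Phi\ge\mu$ in a backward neighborhood of $(X,t)$, and $\Phi=\mu>0$
at $(X,t)$. Then, at this point,
\begin{equation}\label{e:boxmu}
 \Box\Phi\le|A|^2\Phi-|\nabla\Phi|^2/\Phi\,.
\end{equation}
\end{Lem}

\begin{proof}
After possibly reversing $\nn$, either $\Phi|d|^2=2\langle d,\nn\rangle$ for
some $Y\ne X$, or $\Phi$ is an eigenvalue of $A$. Set $B=\Phi\,I-A$, so that
$0\le B\le2\Phi$.

In the first case, $Z=\Phi|d|^2/2-\langle d,\nn\rangle$ has a zero minimum at
$(X,Y,t)$. Its $X$ derivative gives $\nabla\Phi=B\xi$, where $\xi=2d^T/|d|^2$.
One sphere is tangent to $M_t$ at both points, so we may take
$e_i'=e_i-2\langle e_i,d\rangle d/|d|^2$. By \eqref{e:d},
\begin{align*}
 0\ge\frac{2\,\Box_2Z}{|d|^2}
 &=\Box\Phi-|A|^2\Phi+4\langle\nabla\Phi,\xi\rangle-2\langle B\xi,\xi\rangle\\
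 &=\Box\Phi-|A|^2\Phi+2\langle B\xi,\xi\rangle\,.
\end{align*}
Since $|B\xi|^2\le2\Phi\langle B\xi,\xi\rangle$, this gives \eqref{e:boxmu}.

In the second case, let $e_1$ be a unit vector with $Be_1=0$. Then
$\nabla\Phi=\nabla A_{11}$. Along the geodesic in the direction $e_1$, we have
$Z=-s^3\nabla_1A_{11}/6+O(s^4)$, so $\nabla_1\Phi=0$. Extend $e_1$ to a vector
field $V$ with $\nabla_1V=\xi:=\nabla\Phi/(2\Phi)$ and $\nabla_iV=0$ for $i>1$
at the point. The Codazzi equations give
$\langle(\nabla_1B)e_1,\xi\rangle=-\langle\nabla\Phi,\xi\rangle$. Hence
\[
 0\ge\Box\langle BV,V\rangle
 =\Box\Phi-|A|^2\Phi+4\langle\nabla\Phi,\xi\rangle-2\langle B\xi,\xi\rangle\,,
\]
and \eqref{e:boxmu} follows from $B\le2\Phi$.
\end{proof}

We will use the lemma only where $\mu>0$, at a maximum of a smooth expression
with positive derivative in $\mu$ (or at a minimum of its negative). There the
implicit function theorem gives a $\Phi$ as in the lemma that makes the
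expression constant. We can therefore calculate as if $\mu$ were smooth.

Let $\phi$ be a positive Jacobi field and set
\begin{equation}\label{e:defs}
 b=\nabla\log\phi\,,\quad L=\Box-2\langle b,\nabla\,\cdot\,\rangle\,,\quad
 f=\mu/\phi\,.
\end{equation}
Then $\phi\,Lh=(\Box-|A|^2)(\phi h)$ for any function $h$. With
$m=\nabla\log\mu$, Lemma \ref{l:mu} gives
\begin{gather}
 \Box\log f\le-|b|^2\,,\qquad Lf\le-f\,|m|^2\,,\label{e:logf}\\
 Lf^2\le-2f^2\left(|m|^2+|m-b|^2\right)\le-f^2|b|^2\,.\label{e:f2}
\end{gather}

As in \cite{K} and \cite{CM}, the barrier in the next lemma is built from a
height function.

\begin{Lem}\label{l:tilt}
Let $X_1\in M_{t_1}$ and $\ell,\kappa>0$. On the part of the flow in
$\overline{B_\ell}(X_1)\times[t_1-\ell^2,t_1]$, let $\psi\ge0$ be a Jacobi
field and let $y$ be smooth with $|y|\le1$. If $\Box y^2<-(4n+2)/\ell^2$
wherever $\psi\le2\kappa$, then $\psi(X_1,t_1)\ge\kappa$.
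\end{Lem}

\begin{proof}
Set $\eta=\ell^2+t-t_1-|X-X_1|^2$ and $\chi=y^2-1+2\eta/\ell^2$. On the compact
set where $\eta\ge0$ and $t\le t_1$, we have $\chi\le2$, with $\chi\le0$ where
$\eta=0$. At a negative minimum of $\psi-\kappa\chi$, we would have $\eta>0$
and $\psi<2\kappa$, and hence $\Box(\psi-\kappa\chi)>0$. This is impossible,
so $\psi\ge\kappa\chi$. Finally, $\chi(X_1,t_1)\ge1$.
\end{proof}

\begin{proof}
(of Proposition \ref{p:graph}.) Mollify $u_0$ with an even kernel supported in
the unit ball. By \eqref{e:K}, the resulting $g$ satisfies
$|u_0-g|+|D^2g|\le\Lambda$ for some $\Lambda=\Lambda(n,K)\ge1$. Set
$\ell_0=20n\Lambda$ and $T_0=(17\ell_0)^2+2$. It is enough to show for each
$T\ge T_0$ that
\begin{equation}\label{e:short}
 \mu\,v\le C(n,K,T)\quad\text{for }T_0\le t\le T\,.
\end{equation}
Indeed, \eqref{e:logf} with $\phi=1/v$ then shows that
$\log(\mu v)-\delta(|X|^2+(2n+1)t)$ takes its maximum at time $T_0$, and we
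let $\delta\to0$. Below, $C$ depends on $n$, $K$, and $T$.

It suffices to prove \eqref{e:short} over $x=0$, assuming that $g(0)=0$ and
$Dg(0)=p\,e_1$ with $p\ge0$. Since $\Box|x|^2\ge-2n$, the functions
\[
 \pm(x_{n+1}-p\,x_1)-\Lambda(1+|x|^2+2nt)-\delta(|X|^2+2nt)
\]
are subsolutions of $\Box$. They are nonpositive at time zero and tend to
$-\infty$ as $|X|\to\infty$. Letting $\delta\to0$ gives
\begin{equation}\label{e:height}
 |u(x,t)-p\,x_1|\le\Lambda(1+|x|^2+2nt)\,.
\end{equation}

By theorem 1 of \cite{CM}, a solution on $B_{\sqrt{2n+1}}\times[0,1]$ satisfies
\[
 \log|Du|(0,1/[4n])\le C(n)\,(1+\sup|u(\cdot,0)|)^2\,.
\]
For $p$ in any bounded range, this, \eqref{e:height}, and the interior
estimates of \cite{EH2} bound $Du$ and $D^2u$ on $B_1\times[T_0,T]$. Since
$\mu\le2+\sup_{B_1}|D^2u|$ over $x=0$, we get \eqref{e:short}. We may
therefore assume that $p$ is as large as we like in terms of $n$, $K$, and $T$.

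We first find a height function whose bound does not depend on $T$. Let
$P(x,t)$ be the convolution of $g$ with the heat kernel in the variables
$x_2,\dots,x_n$. Then $|D^2P|\le\Lambda$, $|P-g|\le C$, and
$|DP-p\,e_1|\le C(1+|x|)$. Set $y=x_{n+1}-P$. Using \eqref{e:height} with
every point as center, we see that $|y|\le C$ on the flow. Moreover,
\begin{equation}\label{e:boxy}
 |\Box y|=|D^2P(e_1,e_1)-D^2P(\nn,\nn)|\le2\Lambda\,|e_1^T|
 \le\frac Cp\,(1+|X|+|\nabla y|)\,.
\end{equation}
Fix $\delta\in(0,1)$. At a maximum of $\pm y-\delta(|X|^2+(2n+1)t)$ with $t>0$,
we have $|X|\le C\delta^{-1/2}$, $|\nabla y|\le C$, and $|\Box y|\ge\delta$.
For large $p$, this contradicts \eqref{e:boxy}, so the maximum is at most
$\Lambda$. Choosing $\delta$ small and then $p$ large, we get
\[
 |y|\le2\Lambda\,,\qquad D_{e_1}P\ge p/2\,,\qquad |Dy|\le2p
\]
on the part of the flow in $B_R\times(0,T]$, where
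$R=\Lambda(1+2nT)+17\ell_0+100$.

For $0\le\tau\le1$, set $e(\tau)=e_{n+1}-\tau e_1$,
$\psi_\tau=\langle\nn,e(\tau)\rangle$, and $\beta=1+\tau p/2$. Where
$\psi_\tau\ge0$,
\[
 \beta\le\langle Dy,e(\tau)\rangle\le2\,|\nabla y|+2p\,\psi_\tau\,.
\]
If $0\le\psi_\tau\le\beta/(4p)$, it follows that $|\nabla y|\ge\beta/4$. Then
\eqref{e:boxy} gives $\Box y^2\le-|\nabla y|^2\le-\beta^2/16$. We can thus apply
Lemma \ref{l:tilt} to $y/(2\Lambda)$, with $\ell=\ell_0/\beta$ and
$\kappa=\beta/(8p)$. It shows that if $\psi_\tau\ge0$ on a parabolic cylinder,
then $\psi_\tau\ge\kappa$ once we decrease the radius by $\ell$ and increase the
initial time by $\ell^2$. In particular, $\psi_{\tau+\kappa}\ge0$ there.

Start with $\psi_0=1/v>0$ and iterate. Each step multiplies $\beta$ by $17/16$,
so the lengths $\ell$ add up to at most $17\ell_0$. The first step, and the
step applied to the first $\tau\ge1/2$, give
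\begin{equation}\label{e:trans}
 v\le8p\quad\text{and}\quad\langle\nn,e(\tau)\rangle\ge1/32
 \quad\text{on }B_{R-17\ell_0}\times[T_0-1,T]\,.
\end{equation}

In this ball, a line in the direction $e(\tau)$ can cross $M_t$ only from below
to above, and hence at most once. By \eqref{e:height}, $M_t$ lies within $C/p$
of the hyperplane $x_{n+1}=p\,x_1$ there, and separates the two sides of this
slab. The normal $\nn_0$ of the hyperplane has
$\langle\nn_0,e(\tau)\rangle\ge1/2$. Near $X=(0,u(0,t))$, the flow is therefore
a single uniformly Lipschitz graph over $e(\tau)^\perp$, within $C/p$ of an
affine function. Interior estimates bound its higher derivatives. The Schauder
estimates, applied to its difference from the affine function, then give
$|\nn(X)-\nn_0|\le C/p$ and
\[
 |\langle Y-X,\nn(X)\rangle|\le C\,|Y-X|^2/p
\]
for $Y\in M_t\cap B_1(X)$ and $t\ge T_0$. For $|Y-X|\ge1$, the same inequality
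follows from \eqref{e:height} and the bound for $\nn(X)-\nn_0$. Thus
$\mu\le C/p$, and \eqref{e:trans} gives \eqref{e:short}.
\end{proof}

\begin{proof}
(of Theorems \ref{t:main} and \ref{t:bern}, assuming Theorem \ref{t:anc}.)
By Proposition \ref{p:graph}, the flows in Theorem \ref{t:main} have uniformly
bounded ball curvature on compact time intervals for large $j$. A subsequence
therefore converges smoothly, with multiplicity one, to a proper flow $N_t$
defined for all $t$. The limit satisfies $\mu\le\phi$, where
$\phi=C\langle\nn,e_{n+1}\rangle$ is a bounded nonnegative Jacobi field.

If $\phi$ vanishes at some point, then so does $\mu$, and that time slice is a
hyperplane. The strong maximum principle shows that the flow is static before
this time, and shrinking spheres show that it is static afterwards.

Suppose that $\phi>0$. As a transverse limit of graphs, $N_t$ meets each
vertical line at most once. If it is flat, it is therefore one hyperplane.
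Otherwise, Theorem \ref{t:anc} applies on $(-\infty,s]$ for every large $s$.
It gives $H=c\,\langle\nn,e_{n+1}\rangle$ with $c\ne0$, so
$N_t=N_0+ct\,e_{n+1}$. It also shows that $N_0$ bounds a convex set whose
vertical translates cover $\RR^{n+1}$. Every vertical line meets this set, and
none is contained in it since $\phi>0$. Hence $N_t$ is a convex translator.

For Theorem \ref{t:bern}, continue $u$ to all later times by \cite{EH2}.
Applying Proposition \ref{p:graph} from each $t_j$ gives $\mu\,v\le C$ at all
times, and the previous paragraph applies.
\end{proof}

\section{Curvature estimate without area bounds}

In this section, we show that a bound for $\phi$ at one point controls the
curvature nearby. For $\phi$ a multiple of $H$, this is theorem 1.8 of
\cite{HK}. The proof there uses that mean convex flows minimize area on one
side, which is not available here.

\begin{Pro}\label{p:curv}
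There exists $C=C(n)$ with the following property. Let $M_t$, $-r^2\le t\le0$,
be a proper flow with $0\in M_0$. If $\phi>0$ is smooth, $\Box\phi\ge0$,
$\mu\le\phi$, and $\phi(0,0)\le1/r$, then $|A|\le C/r$ on
$B_{r/C}\times[-r^2/C^2,0]$.
\end{Pro}

We will solve the heat equation on $M_t$ with initial values supported where
$\phi$ is small. This support is a single, nearly flat sheet. Lemma
\ref{l:two} shows that the solution is close to one at {\it every} point near
the origin, whatever $\phi$ is there. Using the solution as a weight in
Huisken's monotonicity formula then bounds the Gaussian densities.

Let $\epsilon,\delta\in(0,1)$ and, for $t\in[-1,0]$, define
\[
 E=1-\phi/\epsilon-\delta\,(|X|^2+2n(t+1))\,.
\]
Then $\Box E\le0$ and $E<0$ outside a compact set. Exhausting the manifold by
Dirichlet problems gives a function $0\le F\le1$ with $\Box F=0$ and
$F=\max\{E,0\}$ at $t=-1$. By the maximum principle, $F\ge E$. The next lemma
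is proved by the doubling of variables of Ishii and Lions, \cite{IL}.

\begin{Lem}\label{l:two}
Suppose that $\epsilon\le\epsilon(n)$ and $-1<t\le0$. If $X,Y\in M_t$ and
$|X-Y|\le1$, then
\begin{equation}
 F(Y,t)\ge E(X,t)-3\,|X-Y|^{1/2}/(t+1)\,.
\end{equation}
\end{Lem}

\begin{proof}
We need only consider points with $E(X,t)\ge0$, where $\mu(X,t)\le\epsilon$.
Set $z=\langle d,\nn(X)\rangle$ and $q=|d|^2-8z^2$. Since
$|z|\le\epsilon|d|^2/2$, we have $q=(1+O(\epsilon))|d|^2$. Suppose that
\[
 E(X,t)-F(Y,t)-\Psi\,,\qquad\Psi=3\,q^{1/4}/(t+1)\,,
\]
has a positive supremum. It is nonpositive if $d=0$, if $|d|=1$, or if $E=0$.
Where it is positive, $\Psi<1$, so $t\to-1$ forces $d\to0$. Consequently, the
supremum is attained at a point with $0<|d|<1$, $E>0$, and $t+1>3q^{1/4}$.

Let $\theta\in[0,\pi/2]$ be the angle between the tangent spaces at $X$ and
$Y$. Let $O$ be the rotation by $\theta$ that takes the first to the second
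and fixes their intersection. Choose $e_1=d^T/|d^T|$, and set $e_1'=-Oe_1$
and $e_i'=Oe_i$ for $i>1$. Then
\[
 \sum_i|D_id|^2\le4+2\sin^2\theta\,,\qquad
 -\langle D_1d,e_1\rangle\ge1+\cos\theta\ge2-\sin^2\theta\,.
\]
Since $|A|=O(\epsilon)$ at $X$, we also have $\Box_2z=O(\epsilon)$ and
$\sum_i(D_iz)^2=\sin^2\theta+O(\epsilon)$. Together with
$d/|d|=e_1+O(\epsilon)$ and \eqref{e:d}, these give
\[
 \Box_2q\ge-8+12\sin^2\theta-C\epsilon\,,\qquad
 (D_1q)^2/q\ge16-16\sin^2\theta-C\epsilon\,.
\]
The terms with $\theta$ cancel in
\[
 \Box_2\,q^{1/4}=\frac{q^{-3/4}}4\Big(\Box_2q+\frac34\sum_i\frac{(D_iq)^2}q\Big)
 \ge\frac{q^{-3/4}}2\,.
\]
Since $t+1>3q$, it follows that $\Box_2\Psi>0$. Hence $\Box_2(E-F-\Psi)<0$,
which is impossible at a maximum.
\end{proof}

\begin{proof}
(of Proposition \ref{p:curv}.) We will choose $\delta$ small depending on $n$,
and then $\epsilon\le\delta$ small depending on $n$ and $\delta$. Rescale so
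that $r=\epsilon^{-2}$, and set $\tau=\delta^2$.

The minimum over $M_t$ of $\phi/\epsilon^2+(|X|^2+2n(t+\tau^2))/\tau^2$ is
nondecreasing in $t$ and is at most $2n+1$ at time zero. For each
$t\in[-\tau^2,0]$, there is thus a point with $|X|\le C\tau$ and
$\phi\le C\epsilon^2$. At this point $E\ge1-C\delta$, so Lemma \ref{l:two}
gives
\begin{equation}\label{e:F}
 F\ge1-C\delta\quad\text{on }B_\tau\times[-\tau^2,0]\,.
\end{equation}

Next, let $\Sigma\subset M_{-1}$ be the set where $F>0$. It lies in
$B_{\delta^{-1/2}}$, and $\mu\le\epsilon$ on it. Take $X,X'\in\Sigma$. The two
tangent balls of radius $1/\epsilon$ at $X'$ lie in different components of
$\RR^{n+1}\setminus M_{-1}$. One of them must therefore miss the ball centered
at $X+\nn(X)/\epsilon$. Comparing centers gives
$|\nn(X)\pm\nn(X')|^2\le4\epsilon|X-X'|$ for one of the signs. We also have
$|\langle X'-X,\nn(X)\rangle|\le\epsilon|X'-X|^2/2$. For small $\epsilon$,
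these two facts show that $\Sigma$ is contained in a graph over a hyperplane
with Lipschitz constant at most $\delta$. Hence
\begin{equation}\label{e:sigma}
 \int_\Sigma\rho\le1+\delta\,,\qquad\text{where }
 \rho=(4\pi(t_0-t))^{-n/2}\,\e^{-\frac{|X-X_0|^2}{4(t_0-t)}}\,,
\end{equation}
for every $X_0$ and every $t_0>-1$.

The function $\tilde F=(F-\delta(|X|^2+2n(t+1)))_+^3$ is a compactly supported
subsolution of $\Box$. By Huisken's monotonicity formula with a weight,
\cite{H}, \cite{E}, the integral $\int_{M_t}\tilde F\rho$ is nonincreasing.
Thus \eqref{e:F} and \eqref{e:sigma} give
\[
 \int_{M_t\cap B_\tau}\rho\le1+C\delta\qquad
 \text{for all $X_0$ and }-\tau^2\le t<t_0\le0\,.
\]
White's local regularity theorem, \cite{W}, says that such a bound, with
$C\delta$ below a dimensional constant, implies $|A|\le C/\tau$ on
$B_{\tau/2}\times[-\tau^2/4,0]$.
\end{proof}

\section{Ancient flows controlled by a Jacobi field}

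We turn to Theorem \ref{t:anc}, assuming from now on that $A$ does not vanish
identically. Under parabolic rescaling, we scale $\phi$ like a curvature, so
$f=\mu/\phi\le1$ and $w=|A|/\phi\le\sqrt n\,f$ are unchanged. The main step is
to identify the flow at large scales.

\begin{Pro}\label{p:cyl}
Every sequence $R_j\to\infty$ has a subsequence for which the flows
$M^j_t=R_j^{-1}M_{R_j^2t}$ converge to a round shrinking cylinder
$S^k\times\RR^{n-k}$, $1\le k\le n$, and $w$ converges to a positive constant.
The convergence is smooth, with multiplicity one, on compact subsets of
$\RR^{n+1}\times(-\infty,-1)$.
\end{Pro}

The idea is to find, at every large scale, a point where a bounded subsolution
almost attains its supremum (Lemma \ref{l:point}). Proposition \ref{p:curv} and
the strong maximum principle make the flow cylindrical near such a point
(Lemma \ref{l:local}). We then continue along the cylinder and exclude all
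other sheets.

Use the notation \eqref{e:defs}, and set
\[
 w_0=\tfrac12\sup w\,,\qquad G=\sup\,(w^2+w_0^2f^2)-(w^2+w_0^2f^2)\ge0\,.
\]
The evolution of $A$ gives $Lw^2=-2|\nabla(A/\phi)|^2$, as in \cite{EH1} and
\cite{H}. By \eqref{e:f2}, wherever $w>0$,
\begin{equation}\label{e:G}
 LG\ge\mathcal D:=2\,|\nabla(A/\phi)|^2+w_0^2\,w^2|b|^2/n\,.
\end{equation}
Note that $w\ge w_0$ wherever $G\le2w_0^2$. The last term in \eqref{e:G}, which
comes from the gradient term in Lemma \ref{l:mu}, will absorb the drift in $L$.
Namely, the barrier $\cB=\e^t(|X|^2+2n+1)$ satisfies, for $t\le0$,
\begin{equation}\label{e:B}
 L\cB=\e^t\left(|X|^2+1-4\langle b,X\rangle\right)>-4\,|b|^2\,.
\end{equation}

\begin{Lem}\label{l:point}
For large $j$, there are points $P_j$ of $M^j$ in $B_{C(n)}\times[-1,0]$ with
$\phi(P_j)=2/w_0$ and $G(P_j)\to0$.
\end{Lem}

\begin{proof}
Fix $0<\eta\le w_0^4/n$ and a point of the original flow where $G\le\eta/8$.
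As a point of $M^j$, it tends to the origin of space-time, and $1/\phi$ tends
to zero there. On the part of $M^j$ where $-1\le t\le0$ and $\phi\ge2/w_0$,
minimize
\[
 \Xi=\frac G\eta+\frac{\cB}{16(n+1)}-t-\frac1{w_0^2\,\phi^2}\,.
\]
For large $j$, the minimum is below $1/2$. The last term is at least $-1/4$, so
the minimum point has $G\le\eta$, $|X|\le C(n)$, and $t>-1$. In particular,
$w\ge w_0$ there. Since $L\phi^{-1}=-|A|^2/\phi$, we have
$L\phi^{-2}\le-2w^2$. With \eqref{e:G} and \eqref{e:B}, this gives $L\Xi\ge1$.
The minimum must therefore lie where $\phi=2/w_0$. Finally, let $\eta\to0$
slowly with $j$.
\end{proof}

\begin{Lem}\label{l:local}
There exists $c=c(n,w_0)>0$ with the following property. Suppose that points
$Q_j$ of $M^j$ converge, $\phi(Q_j)\to\lambda\in(0,\infty)$, and $G(Q_j)\to0$.
In the open backward parabolic neighborhood of size $c/\lambda$, a subsequence
of the sheets through $Q_j$ converges smoothly to a piece of a round shrinking
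cylinder. Moreover, $G\to0$ in $L^1_{loc}$ on these sheets, and $w$ converges
smoothly to a constant that is at least $w_0$.
\end{Lem}

\begin{proof}
By Proposition \ref{p:curv} and the derivative estimates of \cite{EH2}, the
sheets are graphs with uniform bounds on all derivatives. Since
$|A|(Q_j)\ge w_0\,\phi(Q_j)$, we can decrease $c$ so that $|A|$, and hence
$\phi$, has a positive lower bound on them. The parabolic Harnack inequality
bounds $\phi$ from above on compact subsets of the open neighborhood. After
passing to a subsequence, the sheets and $\phi$ converge smoothly, with
$\phi>0$ and $w>0$ in the limit.

By \eqref{e:G}, $\phi\,G$ is a nonnegative viscosity supersolution of
$\Box(\phi\,G)=\phi\,\mathcal D$. The Dirichlet heat kernels of the sheets,
based at $Q_j$, have a uniform positive lower bound on each compact subset $S$
of the open neighborhood. Comparison therefore gives
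\[
 \iint_S\phi\,(G+\mathcal D)\le C_S\,\phi(Q_j)\,G(Q_j)\to0\,.
\]
Thus the limit has $w\ge w_0$, $\nabla\phi=0$, and $\nabla A=0$. A connected
hypersurface with parallel nonzero $A$ is part of a round cylinder, \cite{La}.
Since $\nabla H=0$, the flow moves through parallel cylinders. Finally,
$\nabla w=0$ and $Lw^2=0$, so $w$ is constant.
\end{proof}

\begin{proof}
(of Proposition \ref{p:cyl}.) Pass to a subsequence so that the $P_j$
converge, with limit time $t_*\ge-1$, and apply Lemma \ref{l:local}. We get a
piece of a shrinking cylinder $\Gamma_t$ of radius $r(t)$, with $r(t_*)>0$, and
a constant $w_*\ge w_0$.

Each point of this piece is a limit of points $Q_j$ with $G(Q_j)\to0$ and
$\phi(Q_j)\to\sqrt k/(w_*\,r(t))$, so the lemma applies again. The new piece
overlaps the old one, and hence has the same $\Gamma_t$ and $w_*$. Because
$r(t)\ge r(t_*)$, the sizes of the pieces are bounded below. Any compact part
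of the flow $\Gamma_t$, $t<t_*$, is therefore covered in finitely many steps.
Pass to a diagonal subsequence.

On the approximating sheets, $\mu\le\phi$ gives tangent balls of radius at
least $w_*\,r(t)/\sqrt k-o(1)$ on both sides. Consequently, on each compact set
and for large $j$, these sheets form one normal graph over $\Gamma_t$. The
remainder $N^j$ of $M^j$ stays at distance at least $c\,r(t)$ from $\Gamma_t$,
for a fixed $c>0$.

It remains to see that $N^j$ leaves every compact subset of $\{t<t_*\}$.
Suppose instead that points $(Y_j,s_j)$ of $N^j$ converge to $(Y,s)$ with
$s<t_*$. Put the origin on the axis of $\Gamma_t$, and let $\Pi$ be the
orthogonal projection onto the $\RR^{k+1}$ perpendicular to the axis. The
function $\zeta=|\Pi X|^2-r^2(t)$ satisfies
\[
 \Box\zeta=-2\,|\nn-\Pi\nn|^2\,,\qquad |\zeta|\ge c\,r^2(t)\ \text{ on }N^j\,.
\]
Set $C_0=|\zeta(Y,s)|+1$ and choose $s_0<s$ with $c\,r^2(s_0)>C_0$. For small
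$\delta>0$ and then large $j$, minimize
\[
 \Theta=|\zeta|+\delta|X|^2+\sqrt\delta\,(t-s_0)
\]
over the part of $N^j$ where $\delta|X|^2\le C_0$ and $s_0\le t\le s_j$. The
minimum is below $C_0$, so it occurs where $\delta|X|^2<C_0$ and $t>s_0$.

If $\zeta<0$ there, then $\Box|\zeta|\ge0$. If $\zeta>0$, then
$\Pi X+\delta X$ is normal, so
$|\nn-\Pi\nn|^2\le\delta^2|X|^2/r^2(t)\le C\delta$, with $C$ independent of
$\delta$. In both cases $\Box\Theta\ge\sqrt\delta-C\delta>0$, which is a
contradiction.
\end{proof}

To carry information from the cylinder forward in time, we use one more
maximum principle.

\begin{Lem}\label{l:mp}
Let $\phi$ be a positive Jacobi field on a proper flow defined for
$-2\le t\le0$, with $f=\mu/\phi\le1$. Let $h=af+\psi/\phi$, where $a\ge0$ is a
constant and $\psi$ is a Jacobi field. Suppose that $h\le C(1+|X|)^{3/2}$ and
that $f\ge\delta>0$ wherever $h>0$. If $\epsilon>0$ and $h\le\epsilon\,\cB$ at
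$t=-2$, then $h\le\epsilon\,(\cB+4\delta^{-2})$ everywhere.
\end{Lem}

\begin{proof}
Otherwise, $h+4\epsilon\,\delta^{-2}(f^2-1)-\epsilon\,\cB$ has a positive
maximum, at a time $t>-2$. There $h>0$, so $f\ge\delta$. By \eqref{e:logf},
\eqref{e:f2}, and \eqref{e:B}, $L$ of this function is negative there, which
is impossible.
\end{proof}

\begin{proof}
(of Theorem \ref{t:anc}.) Take a sequence as in Proposition \ref{p:cyl}. On
each component of $M_t$, the minimum of $|X|^2+2nt$ is nondecreasing. Hence
each component meets a fixed ball in $M^j_{-2}$ for large $j$. The limit
cylinder is connected and has multiplicity one, so $M_t$ is connected. Pass to
a subsequence and orient $M_t$ so that $H>0$ on the cylinder.

Fix $\sigma>0$ and set $h=(\mu-H)/\phi-\sigma$. Since $|H|\le n\mu$, we have
$h\le n+1$, and $f\ge\sigma/(n+1)$ wherever $h>0$. The ball curvature of
$M^j_{-2}$ converges locally uniformly to that of the cylinder, which is
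$H/k\le H$. Thus $h\le\epsilon_j\cB$ on $M^j_{-2}$ for some $\epsilon_j\to0$.
Applying Lemma \ref{l:mp} to $M^j$ and letting $j\to\infty$ gives $h\le0$ at
each point of the original flow. As $\sigma$ is arbitrary, $\mu\le H$.

By theorem 1.14 of \cite{HK}, an ancient flow with $\mu\le H$ that is not a
static hyperplane has $H>0$ and bounds convex sets that sweep out $\RR^{n+1}$.
This proves the first part of the theorem.

Suppose now that $\phi$ is bounded, and set $g=\phi/H$. We claim that
\begin{equation}\label{e:lin}
 g\le C\,(1+|X|+|t|^{1/2})\,.
\end{equation}
Proposition \ref{p:curv}, with $H$ in place of $\phi$, and the derivative
estimates give $|\partial_tH^{-2}|\le C$. Fix $X_0\in M_0$, and suppose that
$r=1/H(X,t)$ exceeds a large multiple of $|X-X_0|+|t|^{1/2}$. Then $H\le2/r$
along the trajectory of $(X,t)$ up to time zero, and this trajectory ends
within $|t|^{1/2}$ of $X$. Applying Proposition \ref{p:curv} at its endpoint
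gives $r\le C/H(X_0,0)$. This proves \eqref{e:lin}.

Let $\omega(R)$ be the oscillation of $g$ on $B_R\times[-R^2,0]$, and suppose
that $g$ is not constant. Then $\omega(R)$ has a positive lower bound for large
$R$. By \eqref{e:lin}, there are $R_j\to\infty$ with
\[
 \omega(sR_j)\le2\,s^{3/2}\,\omega(R_j)\quad\text{for all }s\ge1\,.
\]
By Proposition \ref{p:cyl}, after passing to a subsequence, $g$ converges to a
constant $g_*$ locally uniformly on $M^j_{-2}$. On $M^j$, the functions
$h_j=(g-g_*)/\omega(R_j)$ therefore satisfy $|h_j|\le C(1+|X|)^{3/2}$ for
$-2\le t\le0$, with $C$ independent of $j$. At $t=-2$, they satisfy
$|h_j|\le\epsilon_j\cB$ with $\epsilon_j\to0$.

Since $1/n\le\mu/H\le1$, Lemma \ref{l:mp} applies to $\pm h_j$, with $H$ in
place of $\phi$, $a=0$, and $\delta=1/n$. It follows that $h_j\to0$ uniformly on
$B_1\times[-1,0]$. But $h_j$ has oscillation one there. Hence $g$ is constant.
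\end{proof}

\end{document}
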